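\documentclass{article}
\usepackage[paper=a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs,enumerate}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Om}{\Omega_{\beta,\tau,\rho}}
\newcommand{\rhoup}{\overline{\rho}}
\DeclareMathOperator{\cut}{cut}

\title{\textbf{The exact region determined by Blomqvist's beta, Kendall's tau and Spearman's rho}}
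\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all triples of values that Blomqvist's beta, Kendall's tau and Spearman's rho can take on a bivariate copula. The pairwise bounds between these coefficients date from the 1950s, and the tau--rho region of Schreyer, Paulin and Trutschnig is a projection of the set determined here. For prescribed beta and tau, the largest rho is attained by a shuffle from one of four explicit families. It is given by an elementary formula when $\tau<-(1-\beta)^2/4$, and otherwise it is the largest of finitely many closed-form expressions. We deduce sharp versions of the Daniels and Durbin--Stuart inequalities for given beta. The region is not convex, so supporting hyperplanes cannot describe it. Instead, the proof relaxes the discordance relation of a copula to a weighted graph with a random set of marked vertices and determines the optimal graphs by local and global exchanges. A direct count of triples covers the remaining range of tau.
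\end{abstract}

\section{Introduction}\label{sec:intro}

A rank correlation compresses a dependence structure into one number. When several are reported together, one wants to know which combinations of values can occur. We answer this question for the three coefficients compared in the classical survey of \citet{kruskal}, by determining
\begin{equation}\label{eq:region-def}
\Om\coloneqq\{(\beta(C),\tau(C),\rho(C)):C\in\CC\},
\end{equation}
where $\CC$ is the class of bivariate copulas. For $(U,V)\sim C$, Blomqvist's beta, Kendall's tau and Spearman's rho are
\[
\beta(C)=4C(\tfrac12,\tfrac12)-1,\qquad
\tau(C)=4\,\E\,C(U,V)-1,\qquad
\rho(C)=1-6\,\E(U-V)^2;
\]
see \citet[Section~5.1]{nelsen}. All three increase with $C$ in the pointwise order and change sign when one coordinate is reflected. As usual, $M$ and $W$ are the upper and lower Fr\'echet--Hoeffding copulas.

\citet{daniels} proved $|3\tau-2\rho|\le1$, and \citet{durbin} proved $\rho\le1-(1-\tau)^2/2$. The exact tau--rho region was found more than sixty years later by \citet{spt}. \citet{ars} recently determined the region of rho and Gini's gamma $\gamma$, which was the last open pair among $\beta,\tau,\rho,\gamma$ and Spearman's footrule $\phi$. The next question is how these coefficients constrain each other jointly. Three triples have been treated in the literature, and none of them contains Spearman's rho; see Table~\ref{tab:literature}.

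\begin{table}[t]
\centering\small
\caption{Exact regions related to the present problem.}\label{tab:literature}
\begin{tabular}{@{}lll@{}}
\toprule
Coefficients & Reference & Nature of the region\\
\midrule
$(\beta,\tau)$, $(\beta,\rho)$ & \citep{kruskal,nelsen} & Bounded by two polynomial arcs.\\
$(\tau,\rho)$ & \citep{spt} & Not convex, countably many arcs.\\
$(\rho,\phi)$, $(\rho,\gamma)$ & \citep{ar,ars} & Convex, countably many arcs.\\
$(\beta,\phi,\gamma)$, $(\phi,\gamma,\tau)$ & \citep{km,klms} & Some faces involve all three coefficients.\\
$(\beta,\phi,\tau)$ & \citep{ferbar} & Determined by two pairwise regions.\\
$(\beta,\tau,\rho)$ & This paper & Not convex, not determined by its pairwise regions.\\
\bottomrule
\end{tabular}
\end{table}

For $\beta\in[-1,1]$ we write throughout
\[
a=\frac{1+\beta}4,\qquad b=\frac{1-\beta}4,\qquad m=2b=1-2a,
\]
\[
\tau_-=4a^2-1,\qquad \tau_0=-4b^2,\qquad \tau_+=1-4b^2.
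\]
Thus $a$ is the mass of each diagonal quadrant of the unit square, and $b$ is the mass of each of the other two. For $\tau_-\le\tau<\tau_0$ put
\begin{equation}\label{eq:u}
u=\min\Bigl\{\frac{\tau_0-\tau}{1+\beta},\
\frac{3\beta-1+\sqrt{(3\beta-1)^2+16(\tau_0-\tau)}}8\Bigr\}.
\end{equation}
With the functions $Q_1,Q_2$ defined in \eqref{eq:Q1} and \eqref{eq:Q2}, let
\begin{equation}\label{eq:rhoup}
\rhoup(\beta,\tau)=
\begin{cases}
\dfrac{1+3\tau}2-6au(1-a-u),&\tau_-\le\tau<\tau_0,\\[3mm]
1-2\min\bigl\{Q_1\bigl(\tfrac{1-\tau}2\bigr),Q_2\bigl(\tfrac{1-\tau}2\bigr)\bigr\},&\tau_0\le\tau\le\tau_+.
\end{cases}
\end{equation}

\begin{theorem}[The exact beta--tau--rho region]\label{thm:main}
For $\beta\in[-1,1]$ and $\tau\in[\tau_-,\tau_+]$,
\begin{equation}\label{eq:maximum}
\rhoup(\beta,\tau)=\max\{\rho(C):C\in\CC,\ \beta(C)=\beta,\ \tau(C)=\tau\},
\end{equation}
and the maximum is attained by a shuffle of $M$ from Definition~\ref{def:extremizers}. Moreover,
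\begin{equation}\label{eq:exact-region}
\Om=\bigl\{(\beta,\tau,\rho):-1\le\beta\le1,\ \tau_-\le\tau\le\tau_+,\
-\rhoup(-\beta,-\tau)\le\rho\le\rhoup(\beta,\tau)\bigr\}.
\end{equation}
\end{theorem}

The boundary has two regimes. For $\tau\ge\tau_0$, an extremizer consists of two or four rescaled extremizers of the tau--rho problem. Each piece is cut into blocks of equal length and one remainder, and Proposition~\ref{prop:finite} shows that only finitely many choices of the block numbers compete. For $\tau<\tau_0$, two families of nested blocks compete. The first entry in \eqref{eq:u} is the smaller one exactly when $\tau_0-\tau\le\beta(1+\beta)$. This switch resembles the one found by \citet{ak} for graphs with the most adjacent pairs of edges.

The transport duality used in \citep{ar,ars} relies on both coefficients being affine in the copula, and Kendall's tau is not. Our starting point is that $(1-\tau)/2$ is the probability that two sample points are discordant, while $(1-\rho)/2$ is the probability that three sample points contain at least two discordant pairs. We keep the discordance graph on the two diagonal quadrants and forget its geometry. A point of the other two quadrants then acts only through the set of vertices with which it is discordant. This gives a relaxed problem for weighted graphs with a random marked set, which we solve exactly. The relaxation is tight for $\tau\ge\tau_0$. For $\tau<\tau_0$ we return to the geometry of the square and count triples directly.

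Perturbing the weights of a finite configuration is also the method of \citet{spt}, whose theorem we use. Varying weights and edges of a graph together is familiar from work on clique densities \citep{razborov,nikiforov,reiher}.

Two consequences sharpen the classical inequalities. Corollary~\ref{cor:daniels} improves Daniels' bound to
\[
\rho\le\frac{1+3\tau}2-\frac38(1+\beta)\Bigl(\tau+\frac{(1-\beta)^2}4\Bigr),
\]
with equality on a two-dimensional part of the boundary. For instance, $\beta=\tau=0$ allows exactly the values $|\rho|\le13/32$, whereas the three pairwise regions allow $|\rho|\le1/2$. Corollary~\ref{cor:durbin} gives a bound of Durbin--Stuart type, which has nontrivial equality cases if and only if $\beta$ is rational. We do not treat triples containing $\phi$ or $\gamma$.

Section~\ref{sec:boundary} completes the description of the boundary and states its consequences. Section~\ref{sec:construction} contains the counting identities and the extremal copulas. Section~\ref{sec:proof} proves the bounds in both regimes, Theorem~\ref{thm:main} and the consequences.

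\section{Boundary parametrization and consequences}\label{sec:boundary}

\subsection{The tau--rho input}

For $x\in(0,1]$ let $k=\lfloor1/x\rfloor$ and
\begin{equation}\label{eq:theta}
p(x)=\frac{1+\sqrt{((k+1)x-1)/k}}{k+1},\qquad
\vartheta(x)=k\,p(x)^3+(1-k\,p(x))^3,
\end{equation}
and put $p(0)=\vartheta(0)=0$. The \emph{prototype} $P_x$ is the ordinal sum of $k$ copies of $W$ of length $p=p(x)$, followed by one of length $1-kp\le p$. We set $P_0=M$. The squared block lengths of $P_x$ add up to $x$, and the cubed lengths add up to $\vartheta(x)$. The main result of \citet[Theorem~3.6]{spt}, reflected and written in this notation, states that
\begin{equation}\label{eq:spt}
\frac{1-\rho(C)}2\ge\vartheta\Bigl(\frac{1-\tau(C)}2\Bigr)\qquad\text{for all }C\in\CC,
\end{equation}
with equality for the prototypes.

The functions $p$ and $\vartheta$ are continuous, $p$ is increasing, and $p(x)\ge x$. On $(\frac1{k+1},\frac1k)$ we have
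\begin{equation}\label{eq:slope}
\vartheta'(x)=\tfrac32\{p(x)+(1-k\,p(x))\}.
\end{equation}
Hence $\vartheta$ is concave on each of these intervals and $\frac32p\le\vartheta'\le\frac32$. Its right derivative is $3/k$ at $1/k$ for $k\ge2$, and it is $0$ at $0$.

\subsection{From the prototypes to the boundary}

With all $x_j$ ranging over $[0,1]$ and $\min\emptyset=\infty$, define
\begin{align}
Q_1(t)&=6b^3+\min\bigl\{a^3\vartheta(x_1)+a^3\vartheta(x_2)+b^3\vartheta(x_3)+b^3\vartheta(x_4):\notag\\
&\hspace{45mm}a^2(x_1+x_2)+b^2(x_3+x_4)=t-2b^2\bigr\},\label{eq:Q1}\\
Q_2(t)&=\min\bigl\{a^3\vartheta(x_1)+(1-a)^3\vartheta(x_2):\
a^2x_1+(1-a)^2x_2=t,\ (1-a)p(x_2)\ge m\bigr\}.\label{eq:Q2}
\end{align}
No continuous optimization is needed to evaluate \eqref{eq:rhoup}.

\begin{proposition}[Finitely many candidates]\label{prop:finite}
Let $-1<\beta<1$, $\tau_0\le\tau<\tau_+$ and $t=(1-\tau)/2$. Then $\min\{Q_1(t),Q_2(t)\}$ is attained at a point whose coordinates, with at most one exception, have the form $1/k$ with an integer $1\le k\le4/(\tau_+-\tau)$.
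\end{proposition}

The exceptional coordinate is determined by the linear constraint. So each candidate is an expression in $\beta$ and $\tau$ involving a single square root.

\subsection{Two consequences}

\begin{corollary}[Daniels' inequality for given beta]\label{cor:daniels}
Every copula satisfies
\begin{equation}\label{eq:daniels}
\rho\le\frac{1+3\tau}2-\frac32a(\tau-\tau_0).
\end{equation}
Equality is attained for every $\beta$ and every $\tau\in[\tau_0,\tau_1]$, where $\tau_1=1-4a^2-8b^2$ for $\beta\le\frac13$ and $\tau_1=a(2-3a)$ for $\beta\ge\frac13$. In particular, for $\beta=0$ and $|\tau|\le\frac14$ the possible values of $\rho$ are exactly those with $|\rho-\frac98\tau|\le\frac{13}{32}$.
\end{corollary}

\begin{corollary}[A Durbin--Stuart inequality for given beta]\label{cor:durbin}
Let $-1<\beta<1$ and $\tau_+-2b\le\tau<\tau_+$. Every copula with these values satisfies
\begin{equation}\label{eq:durbin}
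\rho\le1-\frac3{16}(1-\beta)^3-\frac12(\tau_+-\tau)^2.
\end{equation}
Equality is attainable if and only if $2a$ and $2b$ are both integer multiples of $\tau_+-\tau$. It is therefore attainable for some $\tau$ in this range if and only if $\beta$ is rational.
\end{corollary}

These three statements are proved in Section~\ref{sec:consequences}.

\section{Discordance counts and extremal copulas}\label{sec:construction}

\subsection{Pairs and triples}

Let $\nu$ be the measure of a copula $C$. For a Borel set $S\subseteq[0,1]^2$, let $I(S)$ be the $\nu^{\otimes2}$-measure of the discordant pairs in $S^2$. Let $Q(S)$ be the $\nu^{\otimes3}$-measure of the triples in $S^3$ with at least two discordant pairs. For the whole square we write $I(C)$ and $Q(C)$. Finally, $K(C)$ is the probability that three independent points contain an odd number of concordant pairs. Ties have probability zero and are ignored.

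\begin{lemma}[Counting representations]\label{lem:representations}
We have
\[
I(C)=\frac{1-\tau(C)}2,\qquad Q(C)=\frac{1-\rho(C)}2,\qquad K(C)=\frac{1+3\tau(C)}2-\rho(C).
\]
\end{lemma}

\begin{proof}
The first identity is standard. Let $n$ and $s$ be the masses to the upper left and to the lower right of $(U,V)$, so that $U-V=n-s$. A given point of a triple is discordant with both others with probability $\E(n+s)^2$, and all three pairs are discordant with probability $6\,\E[ns]$. Hence $Q=3\,\E(n+s)^2-12\,\E[ns]=3\,\E(U-V)^2$. If a triple has $j$ discordant pairs, then $1-j+2\cdot\mathbf 1_{\{j\ge2\}}$ is the indicator that $j$ is even. Thus $K=1-3I+2Q$.
\end{proof}

So we have to minimize $Q$, or equivalently $K$, for given $I$ and $\beta$. The range $\tau_0\le\tau\le\tau_+$ corresponds to $2b^2\le I\le t_0$, where $t_0\coloneqq a^2+(1-a)^2$.

Let $A_1,A_2$ be the lower left and upper right quadrants determined by $(\frac12,\frac12)$, and let $B_1,B_2$ be the upper left and lower right ones. Put $A=A_1\cup A_2$ and $B=B_1\cup B_2$, so that $\nu(A_j)=a$, $\nu(B_j)=b$ and $\nu(B)=m$. All pairs in $A_1\times A_2$ are concordant and all pairs in $B_1\times B_2$ are discordant. This gives $2b^2\le I(C)\le1-2a^2$, that is, $\tau_-\le\tau(C)\le\tau_+$. It also gives
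\begin{equation}\label{eq:B}
I(B)=2b^2+I(B_1)+I(B_2),\qquad Q(B)=6b^3+Q(B_1)+Q(B_2),
\end{equation}
while $I$ and $Q$ are additive over $A_1$ and $A_2$. The restriction of $\nu$ to a quadrant $S$ of mass $L>0$ has continuous margins. Applying \eqref{eq:spt} to its copula shows that
\begin{equation}\label{eq:spt-scaled}
I(S)=L^2x\quad\Longrightarrow\quad Q(S)\ge L^3\vartheta(x).
\end{equation}

For $\zeta\in B$ let $R_\zeta$ be the set of points of $A$ that are discordant with $\zeta$. For $R\subseteq A$ let $\cut(R)$ be the $\nu^{\otimes2}$-measure of the discordant pairs in $R\times(A\setminus R)$.

\begin{lemma}[Separating the quadrants]\label{lem:separation}
If $m>0$ and $\zeta$ has distribution $\nu(\,\cdot\mid B)$, then
\begin{align*}
I(C)&=I(B)+I(A)+2m\,\E\,\nu(R_\zeta),\\
Q(C)&\ge Q(B)+Q(A)+3m\,\E\bigl[\nu(R_\zeta)^2+2\cut(R_\zeta)+m\,\nu(R_\zeta)\bigr].
\end{align*}
\end{lemma}

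\begin{proof}
The first line is clear. A triple with exactly one point $\zeta$ in $B$ is counted by $Q$ if both other points lie in $R_\zeta$, or if exactly one does and the two are discordant. These triples contribute $3m\,\E[\nu(R_\zeta)^2+2\cut(R_\zeta)]$. For $\xi\in A$ let $s_j$ be the mass in $B_j$ that is discordant with $\xi$. Since $B_1\times B_2$ consists of discordant pairs, the triples with exactly one point in $A$ contribute at least
\[
3\int_A\bigl\{(s_1+s_2)^2+2s_1(b-s_2)+2s_2(b-s_1)\bigr\}\de\nu
=3\int_A\bigl\{(s_1-s_2)^2+m(s_1+s_2)\bigr\}\de\nu .
\]
This is at least $3m^2\,\E\,\nu(R_\zeta)$.
\end{proof}

\subsection{The extremal copulas}

For a copula $D$ and $L\ge0$, let $D^L$ be its measure rescaled to a square of side $L$ and to total mass $L$. The symbol $\oplus$ places such squares along the diagonal from lower left to upper right. The symbol $\ominus$ places them along the antidiagonal from upper left to lower right. Pieces of length zero are omitted, and their parameters are ignored.

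\begin{definition}[The four families]\label{def:extremizers}
For given $\beta$, let
\begin{align*}
C_1&=P_{x_1}^a\oplus\bigl(P_{x_3}^b\ominus P_{x_4}^b\bigr)\oplus P_{x_2}^a,&&x_1,\dots,x_4\in[0,1],\\
C_2&=P_{x_1}^a\oplus P_{x_2}^{1-a},&&x_1,x_2\in[0,1],\ (1-a)p(x_2)\ge m,\\
C_3&=W^{u/2}\ominus\bigl(W^a\oplus W^{1-a-u}\bigr)\ominus W^{u/2},&&0\le u\le m,\\
C_4&=W^{a-u}\oplus\bigl(W^b\ominus(W^u\oplus W^a)\ominus W^b\bigr),&&0\le u\le a.
\end{align*}
\end{definition}

Put $\chi(u)=au(1-a-u)$.

\begin{proposition}[Coefficients of the extremizers]\label{prop:moments}
All copulas in Definition~\ref{def:extremizers} have Blomqvist's beta equal to $\beta$. If the parameters are feasible in \eqref{eq:Q1} or \eqref{eq:Q2}, then $C_1$ or $C_2$, respectively, has $I=t$, and its value of $Q$ is the expression minimized there, including the term $6b^3$ in \eqref{eq:Q1}. Furthermore,
\[
\tau(C_3)=\tau_0-4au,\qquad \tau(C_4)=\tau_0-4u(u+m-a),\qquad K(C_3)=K(C_4)=6\chi(u).
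\]
\end{proposition}

\begin{proof}
In each case $A_1$ carries mass $a$. For $C_2$ this holds because the $W$-block starting at $a$ ends at or beyond $1-a$, and so has no mass in $A_1$. The same applies to the block $W^{1-a-u}$ of $C_3$. The quantities $I$ and $Q$ are additive under $\oplus$, and $P_x^L$ has $I=L^2x$ and $Q=L^3\vartheta(x)$. With \eqref{eq:B}, this settles $C_1$ and $C_2$.

The unordered concordant pairs of a copula have mass $(1+\tau)/4$, and $(1+\tau_0)/4=a(1-a)$. This mass is $a(1-a-u)$ for $C_3$ and $(a-u)(1-a+u)+au$ for $C_4$. In both copulas, $K$ counts exactly the triples with one point in each of the two innermost blocks and one point elsewhere.
\end{proof}

\subsection{An interpolating family}

The first two families belong to the larger family
\begin{equation}\label{eq:family}
P_{x_1}^a\oplus\bigl(P_{x_3}^b\ominus W^r\ominus P_{x_4}^b\bigr)\oplus P_{x_2}^{a-r},
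\qquad 0\le r\le a,\quad x_j\in[0,1].
\end{equation}
Its members have the prescribed beta and
\begin{equation}\label{eq:family-values}
\begin{aligned}
I&=2b^2+a^2x_1+(a-r)^2x_2+b^2(x_3+x_4)+(r+m)^2-m^2,\\
Q&=6b^3+a^3\vartheta(x_1)+(a-r)^3\vartheta(x_2)+b^3\{\vartheta(x_3)+\vartheta(x_4)\}+(r+m)^3-m^3.
\end{aligned}
\end{equation}
The values of $I$ fill $[2b^2,t_0]$. Let $q(t)$ be the least $Q$ in this family with $I=t$. By compactness, $q$ is well defined and lower semicontinuous. Put $c=\frac32(1-a)$.

\begin{lemma}\label{lem:q}
For $2b^2\le t\le t'\le t_0$ we have
\[
q(t')\le q(t)+c(t'-t)\qquad\text{and}\qquad q(t)=\min\{Q_1(t),Q_2(t)\}.
\]
\end{lemma}

\begin{proof}
Start from a minimizer for $q(t)$ and raise all $x_j$ to $1$. By \eqref{eq:slope}, $Q-cI$ does not increase. Then raise $r$ to $a$. Only two blocks change, of lengths $r+m$ and $a-r$, and their sum is $1-a$, so $Q-cI$ stays constant. The path ends at $I=t_0$ and therefore passes through $I=t'$. This proves the inequality.

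The copulas $C_1$ and $C_2$ belong to \eqref{eq:family}, so $q\le\min\{Q_1,Q_2\}$. Conversely, take a minimizer for $q(t)$. If $r=0$, it is of the form $C_1$, so assume $r>0$. By \eqref{eq:spt}, we may always replace the part above the central square by a prototype with the same $I$ without increasing $Q$.

Shorten $W^r$ slightly and add the removed length as a separate $W$-block above the central square. This lowers $I$ by some small $\eta>0$ and $Q$ by $\frac32(r+m)\eta$. If $x_3<1$ or $x_4<1$, we can restore $I$ at a cost of at most $\frac32b\eta$. If $x_2=0$ and $r<a$, we can restore it at cost $o(\eta)$. Both contradict minimality. Hence the part on $[a,1]$ is a finite ordinal sum of $W$-blocks, one of which has length $r+m>m$.

We finish with an argument from \citep[Section~4]{spt}. Suppose three of these blocks have lengths $p_1>p_2\ge p_3>0$. Adding a small positive constant to the polynomial $(s-p_1)(s-p_2)(s-p_3)$ gives three nearby positive roots. They have the same sum and the same sum of squares, but a smaller product and hence a smaller sum of cubes. This again contradicts minimality. So all blocks except the shortest have the same length, which exceeds $m$, and the minimizer has the same $I$ and $Q$ as a copula $C_2$.
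\end{proof}

\section{The two lower bounds and proof of exactness}\label{sec:proof}

\subsection{Marked graphs}

In this subsection $a,m>0$. A \emph{marked graph} consists of the following data:
\begin{itemize}
\item a finite vertex set divided into two \emph{sides}, with weights $w_i\ge0$ that add up to $a$ on each side;
\item symmetric edge values $e_{ij}\in[0,1]$, with $e_{ii}=1$ and with $e_{ij}=0$ for $i,j$ on different sides;
\item the law of a random set $R$ of vertices.
\end{itemize}
Write $|R|=\sum_{i\in R}w_i$ and $\cut(R)=\sum_{i\in R,\,j\notin R}w_iw_je_{ij}$. Following Lemma~\ref{lem:separation}, define
\begin{align*}
\cI&=\sum_{i,j}w_iw_je_{ij}+2m\,\E|R|,\\
\cQ&=\sum_{i,j,l}w_iw_jw_l\,(3e_{ij}e_{il}-2e_{ij}e_{il}e_{jl})+3m\,\E\bigl[|R|^2+2\cut(R)+m|R|\bigr].
\end{align*}
We call the graph \emph{layered} if $e_{ij}=0$ for all $i\ne j$ and $R$ is a deterministic set with at most one element.

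\begin{proposition}[Layered graphs are optimal]\label{prop:graph}
Let $\Lambda\in C^2(\mathbb R)$ satisfy $\Lambda'\ge-c$. For every marked graph there is a layered one for which $\cQ+\Lambda(\cI)$ is no larger.
\end{proposition}

\begin{proof}
The marked graphs on the given vertex set form a compact set. Choose a minimizer of $\cQ+\Lambda(\cI)$ with as few positive weights as possible, and discard the vertices of weight zero. At this minimizer put
\[
\kappa=-\tfrac23\Lambda'(\cI)\le1-a,\qquad\text{and let}\qquad \cL=\tfrac13\cQ-\tfrac12\kappa\,\cI .
\]
Under a perturbation, the objective changes by $3\Delta\cL+O((\Delta\cI)^2)$. So $\cL$ satisfies the first-order conditions for a minimum. We also have the following second-order condition.
\begin{itemize}
\item[$(*)$] There is no two-parameter perturbation, feasible on at least a closed half-plane near the origin, for which $\cL$ has zero gradient and negative definite Hessian.
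\end{itemize}
Indeed, the half-plane contains a nonzero direction in which $\cI$ is stationary, and the objective would decrease in that direction.

\smallskip
\emph{Step 1: the edges are determined by a distance.}
Let $i\ne j$ lie on the same side, and let $\pi_{ij}$ be the probability that $R$ contains exactly one of them. Put $\sigma=w_i+w_j$, $y=1-e_{ij}$ and
\[
d_0=\sum_{l\ne i,j}w_l(e_{il}+e_{jl}-2e_{il}e_{jl})+m\pi_{ij},\qquad
d_1=\sum_{l\ne i,j}w_l(e_{il}-e_{jl})^2+m\pi_{ij}.
\]
Vary $w_i$ and $y$, keeping $\sigma$ and all other data fixed. Then
\begin{equation}\label{eq:pair}
\cL=\ell(w_i)+w_iw_j\,h(y),\qquad h(y)=d_1-2d_0y-\sigma y^2+\kappa y,
\end{equation}
where $\ell$ is affine and does not depend on $y$. To see this, use $w_i^2=\sigma w_i-w_iw_j$, and likewise for $w_j$, and collect the coefficient of $w_iw_j$. Triples inside $\{i,j\}$ give $-\sigma y^2$. Triples with exactly one entry $l\notin\{i,j\}$ give $w_l\{(e_{il}-e_{jl})^2-2y(e_{il}+e_{jl}-2e_{il}e_{jl})\}$. The marked set gives $m\pi_{ij}(1-2y)$, and $-\kappa\cI/2$ gives $\kappa y$.

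If $d_1=y=0$, then $i$ and $j$ can be merged without changing $\cI$ or $\cQ$, contrary to our choice. Hence $d_1+\sigma y^2>0$. Define $d(i,j)=d_0+\sigma y$, so that $h'(y)=\kappa-2d(i,j)$. Suppose $h'(y)=0$. Then $h(y)=d_1+\sigma y^2>0$, the gradient of \eqref{eq:pair} vanishes, and the Hessian is diagonal with entries $-2h(y)$ and $-2\sigma w_iw_j$. This violates $(*)$. So $h'(y)\neq0$, and the first-order condition gives
\begin{equation}\label{eq:edge-rule}
e_{ij}=1\ \text{ and }\ d(i,j)<\kappa/2,\qquad\text{or}\qquad e_{ij}=0\ \text{ and }\ d(i,j)>\kappa/2 .
\end{equation}
All edge values are now $0$ or $1$. Thus $d(i,j)$ is the weight of the symmetric difference of the closed neighbourhoods of $i$ and $j$, plus $m\pi_{ij}$. In particular, $d$ is a metric on each side. By \eqref{eq:edge-rule}, the value of $h$ in \eqref{eq:pair} is
\[
h_{ij}=\min\{d(i,j),\,\kappa-d(i,j)\}.
\]

\emph{Step 2: there are no edges.}
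Suppose that $i$ has two neighbours $j,l\ne i$. Then $h_{ij}=d(i,j)$ and $h_{il}=d(i,l)$ lie in $(0,\kappa/2)$. Hence $0<d(j,l)<\kappa$ and $h_{jl}>0$. Since $s\mapsto\min\{s,\kappa-s\}$ is $1$-Lipschitz,
\[
|h_{jl}-h_{ij}|\le h_{il},\qquad |h_{jl}-h_{il}|\le h_{ij}.
\]
So the three positive numbers $h_{ij},h_{il},h_{jl}$ satisfy the triangle inequalities, and their square roots are the sides of a nondegenerate triangle. Vary $w_i,w_j,w_l$ with fixed sum. By \eqref{eq:pair}, the Hessian of $\cL$ takes the values $-2h_{ij},-2h_{il},-2h_{jl}$ on the three transfers between two of these vertices. It is therefore $-2$ times the Gram form of that triangle, which contradicts $(*)$.

Hence any edge $\{i,j\}$ is a connected component, and $d_1>0$ forces $\pi_{ij}>0$. Whenever $R$ contains only $i$, replace it by $R\cup\{j\}$ with probability $w_i/\sigma$ and by $R\setminus\{i\}$ otherwise. Proceed symmetrically when $R$ contains only $j$. On these events the mean of $|R|$ is preserved, the mean of $|R|^2$ grows by $w_iw_j$, and $2\cut(R)$ drops by $2w_iw_j$. So $\cI$ is unchanged and $\cQ$ decreases, a contradiction. Thus $e_{ij}=0$ for all $i\ne j$, and
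\begin{equation}\label{eq:edgeless}
\cI=\sum_iw_i^2+2m\,\E|R|,\qquad \cQ=\sum_iw_i^3+3m\,\E\bigl[|R|^2+m|R|\bigr].
\end{equation}

\emph{Step 3: three optimality conditions.}
Varying the law of $R$ gives the first condition.
\begin{enumerate}[(i)]
\item Every set in the support of $R$ minimizes $|R|^2-(\kappa-m)|R|$ among all vertex sets.
\end{enumerate}
By \eqref{eq:edgeless}, we may replace sets of equal weight by one representative. So $R$ is either deterministic or takes two values $R_1,R_2$ with $|R_1|<|R_2|$ and $|R_1|+|R_2|=\kappa-m$. Put $f(w)=w^2-\kappa w$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item The quantity $\psi_i=f(w_i)+m\,\E[\mathbf 1_{\{i\in R\}}(2|R|+m-\kappa)]$ is constant on each side.
\item Distinct vertices on the same side satisfy $w_i+w_j+m\pi_{ij}\ge\kappa$.
\end{enumerate}
Condition (ii) holds because $\psi_i=\partial\cL/\partial w_i$. For (iii), let $w_i\le w_j$ and move a small weight $\varepsilon$ from $i$ to $j$. Whenever $R$ contains exactly one of the two vertices, exchange it for the other with probability $\varepsilon/(w_j-w_i+2\varepsilon)$. On this event the mean of $|R|$ is preserved and the mean of $|R|^2$ grows by $\eta=\varepsilon(w_j-w_i+\varepsilon)>0$. Consequently $\Delta\cI=2\eta$ and $\Delta\cL=\eta(w_i+w_j+m\pi_{ij}-\kappa)$, which proves (iii).

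\smallskip
\emph{Step 4: the marked set.}
Call a vertex \emph{marked} if it belongs to $R$ with positive probability. If there is none, the graph is layered. Otherwise the marked vertices have total weight at most $\kappa-m$. For two values of $R$ this was just noted, and for deterministic $R$ it follows by comparing $R$ with $\emptyset$ in (i). If two marked vertices $i,j$ lie on the same side, then (iii) forces $w_i+w_j=\kappa-m$ and $\pi_{ij}=1$. So $R$ takes exactly the values $\{i\}$ and $\{j\}$. This leaves three cases.

\smallskip
\emph{Case 1: all marked vertices lie on one side.}
If the graph is not layered, then $R$ takes the values $\{i\}$ and $\{j\}$, or the values $\emptyset$ and $\{j\}$. In the latter event add a vertex $i$ of weight zero to that side. Consider the layered graphs with $R=\{i\}$ in which $i$ and $j$ have weights $s$ and $\sigma-s$, where $\sigma=w_i+w_j$. Up to constants,
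\[
\cI=(s+m)^2+(\sigma-s)^2,\qquad \cQ=(s+m)^3+(\sigma-s)^3,
\]
so $(\cI,\cQ)$ moves continuously along a straight line. The choices $s=w_i$ and $s=w_j$ reproduce the two values of $R$. The pair $(\cI,\cQ)$ of our minimizer is a convex combination of these two points, and is therefore attained for some $s$.

\smallskip
In the other two cases each side has exactly one marked vertex. Call them $i$ and $i'$, with weights $r$ and $r'$. Since $r+r'\le\kappa-m\le a$, each side also has an unmarked vertex.

\smallskip
\emph{Case 2: $R$ takes the values $\{i\}$ and $\{i'\}$.}
We show that this cannot happen. Say $r>r'$, and let $\theta\in(0,1)$ be the probability of $R=\{i\}$. Here $\kappa=m+r+r'$, and a direct calculation gives
\[
-\psi_i=-\psi_{i'}=rr'+m\{(1-\theta)r+\theta r'\}\eqqcolon z.
\]
By (ii), every unmarked weight on either side is a root of $w(\kappa-w)=z$. The numbers $v=r+m\theta$ and $v'=r'+m(1-\theta)$ have sum $\kappa$ and product $z+m^2\theta(1-\theta)>z$. So both lie strictly between the two roots. By (iii), every unmarked weight is at least $v$ or at least $v'$. Hence all of them equal the larger root $p$, and $p>v>r$. Both sides have total weight $a$, so $r-r'$ is an integer multiple of $p$. This contradicts $0<r-r'<p$.

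\smallskip
\emph{Case 3: $\{i,i'\}$ is a value of $R$.}
Comparing this set with its heavier vertex in (i) gives
\begin{equation}\label{eq:kappa}
\kappa-m\ge r+r'+\max\{r,r'\}.
\end{equation}
A second value of $R$, if there is one, therefore has weight at least $\max\{r,r'\}$. So $s\coloneqq\E|R|$ satisfies $\max\{r,r'\}\le s\le r+r'$. Let $p$ and $p'$ be the largest unmarked weights on the sides of $i$ and $i'$. By (iii) and \eqref{eq:kappa}, $p,p'\ge r+r'\ge s$. By symmetry we may assume
\[
\sigma\coloneqq r+p\ \ge\ \sigma'\coloneqq r'+p'.
\]
We change only these four weights and $R$, keeping $\sigma$ and $\sigma'$ fixed. Up to additive constants that are the same for all graphs considered below, our minimizer has
\[
\tfrac12\cI=J\coloneqq ms-rp-r'p',\qquad
\tfrac13\cQ\ge H\coloneqq ms(s+m)-\sigma rp-\sigma'r'p',
\]
where we used $\E|R|^2\ge s^2$. Consider the layered graph with $R=\{i\}$, with weights $v$ and $\sigma-v$ on the first side, and with two weights of sum $\sigma'$ and product $z\in[0,r'p']$ on the second. It has
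\[
\tfrac12\cI=Z(v)-z,\qquad \tfrac13\cQ=(\sigma+m)Z(v)-\sigma'z,\qquad\text{where }Z(v)=mv-v(\sigma-v).
\]
Put $\omega=s(\sigma-s)-rp=(s-r)(p-s)\ge0$, so that $J=Z(s)+\omega-r'p'$.

If $\omega\le r'p'$, take $v=s$ and $z=r'p'-\omega$. Then $\frac12\cI=J$ and $\frac13\cQ=H-(\sigma-\sigma')\omega\le H$, as required.

Now let $\omega>r'p'$. Since $s-r\le r'$ and $p-s\le\sigma-\sigma'+p'$, we have
\begin{equation}\label{eq:omega}
\omega\le r'(\sigma-\sigma'+p').
\end{equation}
Hence $\sigma'<\sigma\le a$. The second side therefore has another unmarked vertex, and (iii) gives $p'\ge\kappa/2$. We claim that $p'\ge m$. Otherwise $\kappa/2\le p'<m$, and so $f(p')<f(m)$. On the other hand,
\[
\psi_{i'}\ge\min\{f(r'),f(r'+m)\}\ge f(m).
\]
The first inequality holds because $|R|\ge r'$ whenever $i'\in R$. The second holds because $r'\le\kappa-m<\kappa/2<m$ and $f(\kappa-m)=f(m)$. This contradicts (ii) and proves the claim.

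We have $Z(s)<J\le ms\le m\sigma=Z(\sigma)$. So we can take $z=0$ and $v\in[s,\sigma]$ with $Z(v)=J$. The resulting graph has $\frac12\cI=J$ and $\frac13\cQ=(\sigma+m)J$, and \eqref{eq:omega} yields
\[
H-(\sigma+m)J=(\sigma-\sigma'+m)r'p'-m\omega\ge(\sigma-\sigma')\,r'(p'-m)\ge0 .
\]
In every possible case we have found a layered graph with the same $\cI$ as the minimizer and no larger $\cQ$.
\end{proof}

\begin{remark}
Without the marked set, Steps~1 and~2 and the last paragraph of the proof of Lemma~\ref{lem:q} give a short proof of \eqref{eq:spt}, valid for any symmetric relation in place of discordance. Since $K$ is at least the probability of a pairwise concordant triple, \eqref{eq:spt} also follows from the triangle density theorem of \citet{razborov}. Compare the use of that theorem for permutations in \citep{kkrw}. The control of beta comes from Steps~3 and~4.
\end{remark}

\subsection{The regime \texorpdfstring{$\tau\ge\tau_0$}{of large tau}}

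\begin{proposition}\label{prop:upper}
If $\beta(C)=\beta$ and $t=I(C)\le t_0$, then $Q(C)\ge q(t)$.
\end{proposition}

\begin{proof}
If $a=0$ or $b=0$, this follows from \eqref{eq:B} and \eqref{eq:spt-scaled}. So let $a,b>0$.

Draw $N$ independent points from each of $\nu(\,\cdot\mid A_1)$ and $\nu(\,\cdot\mid A_2)$, and give each the weight $a/N$. For $i\ne j$ let $e_{ij}$ indicate discordance. Let $R$ be the set of sample points in $R_\zeta$, where $\zeta\sim\nu(\,\cdot\mid B)$. The values $\cI_N,\cQ_N$ of this marked graph are averages of bounded kernels over the sample. By the law of large numbers and Lemma~\ref{lem:separation}, there are realizations with
\begin{equation}\label{eq:limit}
\lim_N\cI_N+I(B)=t,\qquad \lim_N\cQ_N+Q(B)\le Q(C).
\end{equation}

Next consider any layered graph. Let $r$ be the weight of its marked vertex, with $r=0$ if there is none. Apply \eqref{eq:spt} to the ordinal sums of $W$-blocks formed by the unmarked weights of each side, and apply \eqref{eq:spt-scaled} to $B_1$ and $B_2$. Comparing \eqref{eq:B} and \eqref{eq:edgeless} with \eqref{eq:family-values} gives
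\[
\cQ+Q(B)\ge q\bigl(\cI+I(B)\bigr).
\]
For $k\ge1$ let $\Lambda_k(s)=c(t-s)+k\max\{s-t,0\}^3$. Apply Proposition~\ref{prop:graph} with $\Lambda(s)=\Lambda_k(s+I(B))$ to the graphs in \eqref{eq:limit} and let $N\to\infty$. Since $\Lambda_k(t)=0$, we obtain
\[
Q(C)\ge\min_{2b^2\le s\le t_0}\{q(s)+\Lambda_k(s)\}.
\]
Let $s_k$ attain this minimum. If $s_k\le t$ for some $k$, the right-hand side is at least $q(t)$ by Lemma~\ref{lem:q}. Otherwise $k(s_k-t)^3$ is bounded, so $s_k\to t$. The lower semicontinuity of $q$ then gives $Q(C)\ge q(t)$.
\end{proof}

\subsection{The regime \texorpdfstring{$\tau<\tau_0$}{of small tau}}

This regime is nonempty only if $a,b>0$. Put $g=(\tau_0-\tau)/4\in(0,am]$. For $G\in[0,am]$ let $u_3(G)=G/a\in[0,m]$, and let $u_4(G)\in[0,a]$ be the larger root of $u(u+m-a)=G$. Set $u(G)=\min\{u_3(G),u_4(G)\}$. Then $u(g)$ is the number in \eqref{eq:u}.

The function $\chi$ is symmetric about $(1-a)/2$ and increasing to the left of this point. Moreover, $u_3+u_4\le m+a=1-a$. It follows that
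\begin{equation}\label{eq:chi}
\min\{\chi(u_3(G)),\chi(u_4(G))\}=\chi(u(G)),\quad\text{and this is nondecreasing in }G.
\end{equation}

\begin{proposition}\label{prop:lower}
If $\beta(C)=\beta$ and $\tau(C)=\tau<\tau_0$, then $K(C)\ge6\chi(u(g))$.
\end{proposition}

\begin{proof}
In this proof pairs and triples are unordered, and $\iint$ denotes integration over unordered pairs. For $\zeta\in B$ let $\alpha_j(\zeta)$ be the mass in $A_j$ that is concordant with $\zeta$. For $\xi\in A$ let $m\,s(\xi)$ be the mass in $B$ that is concordant with $\xi$. Put
\[
Y_j=\int_B\alpha_j\de\nu=m\int_{A_j}s\de\nu,\qquad Y=Y_1+Y_2.
\]
Let $\varepsilon$ be the mass of the concordant pairs inside $A_1$ or inside $A_2$, and let $\varepsilon_B$ be the mass of the concordant pairs in $B$. All concordant pairs together have mass $a^2+Y+\varepsilon+\varepsilon_B=a^2+am-g$. Therefore
\[
G\coloneqq am-Y-\varepsilon=g+\varepsilon_B\in[g,am].
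\]
For a pair in $A_j$, let $d$ be the mass in $B$ that is concordant with exactly one of its points. For a pair in $B$, define $d$ in the same way using the mass in $A$.

\emph{Counting triples.}
The triples with an odd number of concordant pairs have mass $K/6$. They include the following disjoint classes.
\begin{itemize}
\item Triples with one point in each of $A_1$, $A_2$ and $B$ contribute
\[
\int_B\{\alpha_1\alpha_2+(a-\alpha_1)(a-\alpha_2)\}\de\nu\ge a^2m-aY=aG+a\varepsilon .
\]
\item Triples with two points in one $A_j$ and the third in the other contribute $a\varepsilon$.
\item A pair in $A_j$, with the third point in $B$, contributes $d$ if it is discordant and $m-d\ge0$ otherwise.
\item A pair in $B$, with the third point in $A$, contributes $d$ if it is discordant and $2a-d$ otherwise.
\item Triples with two points in one $B_j$ and the third in the other contribute $b\varepsilon_B$.
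\end{itemize}
Adding these terms gives
\begin{equation}\label{eq:count}
\frac K6\ge aG+2a\varepsilon+D+T-\Gamma,
\end{equation}
where
\[
D=\sum_{j}\iint_{A_j,\ \mathrm{disc.}}d,\qquad
T=\iint_Bd=m^2\int_As(1-s)\de\nu,\qquad
\Gamma=\iint_{B,\ \mathrm{conc.}}(2d-2a-b).
\]
Pairs in $B$ have $d\le2a$, so $\Gamma\le T$. Hence
\begin{equation}\label{eq:bound1}
K/6\ge aG+2a\varepsilon .
\end{equation}

\emph{A second bound.}
Put $F(v)=v(a-v)$ and $\lambda=\min\{m^2/a,2m\}$. Consider a discordant pair in $A_j$, with values $s$ and $s'$. In passing from its upper left to its lower right point, the concordant mass in $B_1$ can only decrease and that in $B_2$ can only increase. Each changes by at most $b$. Hence $|s-s'|\le\frac12$ and $d\ge m|s-s'|\ge\lambda(s-s')^2$. Also,
\[
m^2\int_{A_j}s(1-s)\de\nu=\frac{m^2}a\iint_{A_j}\{s(1-s)+s'(1-s')\}.
\]
The sum $(s-s')^2+s(1-s)+s'(1-s')$ equals $s(1-s')+s'(1-s)$. It is at most $1$, and its integral over all pairs in $A_j$ is $F(Y_j/m)$. Keeping only the discordant pairs therefore gives
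\begin{equation}\label{eq:DT}
D+T\ge\lambda\{F(Y_1/m)+F(Y_2/m)-\varepsilon\}
=\lambda\{F(Y/m)-\varepsilon\}+\frac{2\lambda}{m^2}Y_1Y_2 .
\end{equation}

Now take a concordant pair in $B$, with $\zeta$ to the lower left of $\zeta'$. A point of $A_1$ that is concordant with $\zeta$ is concordant with $\zeta'$, and a point of $A_2$ that is concordant with $\zeta'$ is concordant with $\zeta$. So $d\le\alpha_1(\zeta')+\alpha_2(\zeta)\le a+n$, where $n=\alpha_1(\zeta')\alpha_2(\zeta)/a\in[0,a]$. Thus
\[
2d-2a-b\le2n-b\le2n\min\{1,a/b\}=\frac{2\lambda}{m^2}\,\alpha_1(\zeta')\alpha_2(\zeta).
\]
For $b>a$, the middle inequality follows from $2a(b-a)\le b^2$. Integration gives $\Gamma\le2\lambda Y_1Y_2/m^2$. Since $Y/m=a-(G+\varepsilon)/m$ and $F(a-v)=F(v)$, the estimates \eqref{eq:count} and \eqref{eq:DT} yield
\begin{equation}\label{eq:bound2}
K/6\ge aG+2a\varepsilon+\lambda\bigl\{F\bigl((G+\varepsilon)/m\bigr)-\varepsilon\bigr\}.
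\end{equation}

\emph{Eliminating $\varepsilon$.}
Write $u_3=u_3(G)$, $u_4=u_4(G)$ and $\varepsilon_*=F(u_4)$. Then
\[
G+\varepsilon_*=mu_4,\qquad aG+2a\varepsilon_*=\chi(u_4).
\]
If $\varepsilon\ge\varepsilon_*$, then \eqref{eq:bound1} gives $K/6\ge\chi(u_4)$. If $\varepsilon\le\varepsilon_*$, we use that the right-hand side of \eqref{eq:bound2} is concave in $\varepsilon$. At $\varepsilon_*$ it equals $\chi(u_4)$, and at $0$ it equals $aG+\lambda F(G/m)$.

For $m\le2a$ the last value is $\chi(u_3)$. For $m>2a$ we have $\lambda=2m$ and $u_4(m-a)/m\le G/m\le u_4$. Hence $mF(G/m)\ge(m-a)F(u_4)\ge a\varepsilon_*$, and the value at $0$ is at least $\chi(u_4)$. In all cases $K/6\ge\min\{\chi(u_3),\chi(u_4)\}$. The claim follows from \eqref{eq:chi} and $G\ge g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The maximum \eqref{eq:maximum}.}
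We translate between $(\tau,\rho)$ and $(I,Q,K)$ by Lemma~\ref{lem:representations}. For $\tau\ge\tau_0$, Proposition~\ref{prop:upper} and Lemma~\ref{lem:q} give $\rho(C)\le\rhoup(\beta,\tau)$. By Proposition~\ref{prop:moments}, a copula $C_1$ or $C_2$ attains this bound. For $\tau<\tau_0$ the bound is Proposition~\ref{prop:lower}. It is attained by $C_3$ if $u(g)=u_3(g)$, and by $C_4$ otherwise.

\emph{The region.}
Reflecting one coordinate shows that the least rho for given $(\beta,\tau)$ is $-\rhoup(-\beta,-\tau)$. We have already seen that $\tau_-\le\tau\le\tau_+$ is necessary. It remains to attain each $\rho$ between the two bounds.

Let $C^+$ and $C^-$ attain the upper and lower bound. The copulas with $C(\frac12,\frac12)=a$ form a convex set with a pointwise least element $C_L$ and a pointwise greatest element $C_U$ \citep[Theorem~3.2.3]{nelsen}. On the segment from $C^+$ to $C_L$, Kendall's tau is at most $\tau$, while rho runs from $\rho(C^+)\ge\rho$ to $\rho(C_L)\le\rho(C^-)\le\rho$. So this segment contains a copula $C'$ with $\rho(C')=\rho$ and $\tau(C')\le\tau$. In the same way, the segment from $C^-$ to $C_U$ contains a copula $C''$ with $\rho(C'')=\rho$ and $\tau(C'')\ge\tau$. Beta and rho are constant on the segment from $C'$ to $C''$, and tau is continuous on it. This segment therefore contains a copula with the values $(\beta,\tau,\rho)$.
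\end{proof}

\subsection{Proofs of the consequences}\label{sec:consequences}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Take a point attaining $\min\{Q_1(t),Q_2(t)\}$, and let $L_j$ be the length of the piece with parameter $x_j$, so that $\sum_jL_j=1$. A copula $C_2$ with $(1-a)p(x_2)=m$ is also of the form $C_1$, with $x_3=x_4=1$. So we may assume that the inequality in \eqref{eq:Q2} is strict whenever we use that problem.

Suppose that two coordinates lie outside $\{0\}\cup\{1/k:k\in\mathbb N\}$. Vary them along the linear constraint. The objective is concave near a minimum, hence constant. Continue until one of them reaches this set, or until the inequality in \eqref{eq:Q2} becomes an equality, in which case we pass to \eqref{eq:Q1}. After finitely many steps at most one coordinate is exceptional.

Let $\ell=L_jp(x_j)$ be the greatest block length. Since $p(x)\ge x$, we have $\ell\ge\sum_iL_i^2x_i\ge t-2b^2=(\tau_+-\tau)/2$. By \eqref{eq:slope}, lowering $x_j$ saves at least $\frac32\ell$ in $Q$ per unit of $I$. For $i\ne j$, raising $x_i$ from $0$ costs nothing to first order, and raising it from $1/k$ with $k\ge2$ costs $3L_i/k$ per unit. Minimality therefore excludes $x_i=0$ and forces $k\le2L_i/\ell\le4/(\tau_+-\tau)$. If $x_j=1/k$, then $k=L_j/\ell$ obeys the same bound.
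\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:daniels}]
For $\tau\le\tau_0$, inequality \eqref{eq:daniels} follows from $K\ge0$. The same fact gives $q(t_0)\ge(3t_0-1)/2$. For $\tau\ge\tau_0$, Proposition~\ref{prop:upper} and Lemma~\ref{lem:q} then give
\[
Q(C)\ge\tfrac12(3t_0-1)-c\{t_0-I(C)\},
\]
which is \eqref{eq:daniels}. Equality holds for $W^a\oplus W^p\oplus W^{1-a-p}$ with $\max\{m,(1-a)/2\}\le p\le1-a$. These copulas have the prescribed beta, and their values of tau fill $[\tau_0,\tau_1]$. For $\beta=0$ this interval is $[-\frac14,\frac14]$ and the bound is $\frac{13}{32}+\frac98\tau$. The last assertion now follows from \eqref{eq:exact-region}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:durbin}]
Put $\ell=(\tau_+-\tau)/2=I-2b^2\in(0,b]$. Then $\tau\ge\tau_0$, so by Proposition~\ref{prop:upper} it suffices to consider the family \eqref{eq:family}. The Cauchy--Schwarz inequality gives $\vartheta(x)\ge x^2$, with equality for $x>0$ only if $1/x$ is an integer. So a piece of length $L>0$ satisfies
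\[
L^3\vartheta(x)\ge2\ell L^2x-\ell^2L,
\]
with equality exactly when $x=\ell/L$ and $L/\ell$ is an integer. Moreover,
\[
(r+m)^3-m^3-2\ell\{(r+m)^2-m^2\}+\ell^2r=r\{(r-\ell)^2+3mr+m(3m-4\ell)\}\ge0,
\]
with equality only for $r=0$. The lengths of the four pieces add up to $1-r$. Summing in \eqref{eq:family-values} yields $Q-6b^3\ge2\ell^2-\ell^2=\ell^2$, which is \eqref{eq:durbin}. Equality is attainable exactly when $a/\ell$ and $b/\ell$ are integers. Such an $\ell\in(0,b]$ exists if and only if $a/b=(1+\beta)/(1-\beta)$ is rational.
\end{proof}

\end{document}
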